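\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Ado's theorem for Lie $n$-algebroids}
\author{Claude}
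\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the part of a Lie $n$-algebroid that is visible in its representations up to homotopy of finite rank. Along a compact leaf with finite fundamental group, an element of the higher isotropy acts trivially in all representations if and only if it is a linear combination of \emph{periods}, the higher analogues of the monodromy elements that obstruct integration.

In particular, a Lie $n$-algebra has a faithful finite-dimensional representation if and only if its complex periods vanish. It is further proved that a Lie $n$-algebra is equivalent to a finite-dimensional differential graded Lie algebra if and only if it has a Levi decomposition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Lie $n$-algebroid is an $\N$-manifold of degree $n$ with a homological vector field. Lie algebroids are the case $n=1$, and Courant algebroids are the symplectic Lie $2$-algebroids \cite{Ro}. Over a point one finds the finite-dimensional $L_\infty$-algebras with $n$ terms, called Lie $n$-algebras. Much of the work on these objects seeks to trade them for objects of ordinary differential geometry. Heuer and Jotz \cite{HJ} achieve this for the underlying $\N$-manifolds, which they identify with symmetric $n$-fold vector bundles, as a first step towards a concrete understanding of the brackets.

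Classical Lie theory makes a bracket concrete in two ways. Lie's third theorem obtains it from a group, and Ado's theorem writes it as a commutator of matrices. The first way has been studied intensively for higher brackets \cite{CF,He,SS,RW,CdH}. This paper is about the second one.

A Lie $n$-algebroid acts on complexes of vector bundles, by representations up to homotopy \cite{AC,JMP}. Its isotropy at a point then acts on the cohomology of the fibre, and the representation is faithful at this point if that action is injective. The literal analogue of Ado's theorem is false: the centre of the string Lie $2$-algebra acts trivially in every finite-dimensional representation. The goal of this paper is to show that such failures have a single, geometric cause. An element of degree $k\geq2$ of the isotropy defines a $k$-sphere in the Lie $n$-algebroid. If this sphere bounds a disc, the element is a \emph{period}, and it acts trivially. The main theorem gives the converse, up to linear combinations. Over a point, the results compare as follows with the classical ones.

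\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Lie algebras & Lie $n$-algebras\\
\hline
faithful representation & always & if and only if the periods vanish\\
Levi decomposition & always & if and only if a finite-dimensional strict model exists\\
\hline
\end{tabular}
\end{center}

\subsection*{Outline, main results and applications}
Section \ref{s:def} defines periods and shows that they act trivially. Section \ref{s:sul} collects the necessary facts on Sullivan algebras. Section \ref{s:trans} contains the core of the argument: for a transitive Lie $n$-algebroid, it constructs both the representations and the discs from one Sullivan model.

Section \ref{s:ado} proves the main result, Theorem \ref{main}. Along a compact leaf with finite fundamental group, \emph{the common kernel of all representations in degree $k\geq 2$ is the span of the periods}. This span is generated by the image of $\pi_{k+1}(P)$, for an explicit principal bundle $P$ with compact structure group. As a consequence, Ado's theorem holds for all solvable Lie $n$-algebras. For an arbitrary Lie $n$-algebra, and near any point of any Lie $n$-algebroid, it fails by at most as many dimensions as the rank of the Levi factor. The passage from a leaf to the whole base is carried out in Appendix \ref{s:ext}. No converse is claimed in degrees $k\geq2$ for leaves with infinite fundamental group, and faithfulness on all leaves at once is not addressed.

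Section \ref{s:strict} characterises the Lie $n$-algebras that are equivalent to finite-dimensional differential graded Lie algebras (Theorem \ref{strict}). They form a proper subclass of those with a faithful representation.

\subsection*{Relation to other work}
Periods are modelled on the monodromy elements of Crainic and Fernandes \cite{CF}, and on the boundary maps found by Henriques \cite{He} for Lie $n$-algebras, see also \cite{RW}. There it is the discreteness of the real periods that matters, while here it is the vanishing of the complex ones. Spherical periods of $2$-term representations appear in \cite{BCO}. The closest earlier result is Hochschild's theorem \cite{Ho} that a Lie algebra cohomology class dies in a larger finite-dimensional module exactly when it vanishes on a Levi subalgebra. The case $n=2$ of Theorem \ref{strict} amounts to his description of the degree $3$ classes that come from finite-dimensional kernels. A version of Ado's theorem for general $n$ does not seem to be in the literature.

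Several tools are borrowed. Tensoring with the regular representation of a pro-reductive group is the basic device of non-nilpotent rational homotopy theory \cite{Ha,To,Pr}. Lemma \ref{module} is a form of the acyclic closure \cite{Su,FHT}. Section \ref{s:strict} adapts the semisimple splitting of solvable Lie algebras, compare \cite{Ka}, and the appendix follows an argument of Block \cite{Bl}.

\subsection*{Notation and convention}
Manifolds are connected, Hausdorff and second countable. Vector bundles, graded or not, have finite total rank. A \textbf{cdga} is a unital, graded commutative differential algebra in non-negative degrees, and $\wedge Y$ is the free graded commutative algebra on $Y$. The Chevalley--Eilenberg complex of a Lie algebroid $A$ with values in $E$ is written $C^\bullet(A,E)$. Modules of sections are tensored over the smooth functions.

Except in Section \ref{s:strict}, functions, forms and vector bundles are tacitly complexified. A complex representation is also a real one and a real one can be complexified, so this does not affect faithfulness on the real isotropy.

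\section{Isotropy, representations and periods}\label{s:def}

This section introduces the two subspaces of the isotropy that the main theorem compares.

\subsection{Isotropy and representations}
Let $\M$ be a Lie $n$-algebroid over $M$, with cdga of functions $(\cC,Q)$. Choose a splitting $\M\simeq A_1[-1]\oplus\ldots\oplus A_n[-n]$ as in \cite[Section 3]{HJ}, so that $\cC$ is generated by $\Gamma(A_k^*)$ in degree $k$. The linear part of $Q$ is dual to a complex
\[
A_n\overset{\partial}{\longrightarrow}\ldots\overset{\partial}{\longrightarrow}A_1\overset{\rho}{\longrightarrow}TM .
\]
Its homology at $A_k$ over a point $x\in M$ is the \textbf{isotropy} $\h_k$ of degree $k$ at $x$. The space $\h_1$ is a Lie algebra. The image of $\rho$ integrates to a partition of $M$ into leaves. On each leaf $S$ the differential $Q$ restricts to a Lie $n$-algebroid $\M_S$ with the same isotropy, which is \textbf{transitive}, i.e.~has a surjective anchor.

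Let $\C\oplus\C u$ be the cdga with $|u|=k$, $u^2=0$ and zero differential. A cycle $\xi\in (A_k)_x$ defines the morphism of cdgas
\[
\ev_\xi\colon \cC\to\C\oplus\C u,\qquad c\mapsto c(x)+\xi(c)u ,
\]
where $\xi$ is paired with the component of $c$ in $\Gamma(A_k^*)$.

A \textbf{representation} (up to homotopy) of $\M$ is a graded vector bundle $E$ with a differential $D$ making $\cC\otimes\Gamma(E)$ a dg $\cC$-module \cite{JMP}. Write $D=D_0+D_1+\ldots$, where $D_j$ raises the degree in $\cC$ by $j$. Base change along $\ev_\xi$ gives the complex $E_x\oplus uE_x$, with a differential of the form $D_0+uT_\xi$. Since $D^2=0$, the operator $T_\xi$ induces an endomorphism of degree $1-k$ of $H(E_x,D_0)$, which depends only on the class of $\xi$ in $\h_k$.

\begin{definition}
Let $\ker_k(E)\subseteq\h_k$ be the kernel of this action. The representation $E$ is \textbf{faithful at $x$} if $\ker_k(E)=0$ for all $k$. The \textbf{representation kernel} $N_k\subseteq \h_k$ is the intersection of the spaces $\ker_k(E)$ over all representations $E$ of $\M$.
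\end{definition}

Over a point, a faithful representation is an $L_\infty$-morphism to the endomorphisms of a finite-dimensional complex that is injective in homology.

\subsection{Periods}
Let $k\geq2$, let $\B\subseteq\R^{k+1}$ be the closed unit ball, and let $\vol$ be a volume form on $\partial\B$ with integral $1$. Identify $\C\oplus\C u$ with a subalgebra of $\Omega(\partial\B)$ via $u=\vol$.

\begin{definition}
A \textbf{disc} in $\M$ is a morphism of cdgas $\Phi\colon\cC\to\Omega(\B)$ that is given in degree $0$ by a smooth map $\B\to M$. A cycle $\xi$ is a \textbf{period} if there is a disc whose restriction to $\partial\B$ is $\ev_\xi$. The span of the classes of all periods is written $\Pi_k\subseteq\h_k$.
\end{definition}

Note that the forms in a disc are allowed to be complex.

\begin{proposition}\label{easy}
For any Lie $n$-algebroid and any $k\geq2$, $\Pi_k\subseteq N_k$.
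\end{proposition}

\begin{proof}
Let $\Phi$ be a disc over $g\colon\B\to M$ with boundary $\ev_\xi$, and let $E$ be a representation. Base change along $\Phi$ gives a differential on $\Omega(\B,g^*E)$. Its component of form degree $1$ is a connection commuting with $D_0$. Hence $D_0$ has constant rank, and its cohomology is a flat vector bundle on $\B$. The spectral sequence of the form degree shows that evaluation at a point of $\partial \B$ is a quasi-isomorphism $\Omega(\B,g^*E)\to E_x$.

Each class $v\in H(E_x)$ is therefore the value at this point of a cocycle $\omega_0+\ldots+\omega_k$ of the complex
\[
\bigl(\Omega(\partial\B)\otimes E_x,\ d+D_0+\vol\cdot T_\xi\bigr),
\]
where $\omega_j$ has form degree $j$. As $k\geq 2$, the cocycle equations in form degrees $0$ and $1$ say that $\omega_0$ takes values in cycles of the constant class $v$. Integrating the equation in form degree $k$ over $\partial\B$ shows that $T_\xi\bigl(\int\omega_0\vol\bigr)$ is a boundary. Thus $T_\xi v=0$.
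\end{proof}

\section{Sullivan algebras}\label{s:sul}

This section recalls three standard facts and derives from them the lemmas needed later.

A \textbf{Hirsch extension} of a cdga $X$ is a cdga $X\otimes\wedge W$ with $W$ finite-dimensional, in one positive degree, and with $dW\subseteq X$. The \textbf{relative Sullivan algebras} used here are unions of sequences of Hirsch extensions, and \textbf{Sullivan algebras} are those over $\C$. The linear part of the differential of a Sullivan algebra $\wedge Y$ is written $d_0\colon Y\to Y$, and $\wedge Y$ is \textbf{minimal} if $d_0=0$.

Let $R\subseteq\Omega(\B)$ be the cdga of forms that restrict on $\partial \B$ to an element of $\C\oplus\C u$. Let $b\colon R\to\C\oplus\C u$ be this restriction and set $R_0=b^{-1}(\C)$. Choose a $k$-form $\nu\in R$ with $b(\nu)=u$. Then $R_0$ is a model of the sphere $\B/\partial\B$, with fundamental class $d\nu$.

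The following facts can be found in \cite[Sections 11--15]{FHT}.
\begin{enumerate}
\item[(S1)] Inclusions $X\subseteq X'$ of relative Sullivan algebras have the left lifting property with respect to surjective quasi-isomorphisms of cdgas.
\item[(S2)] Every Sullivan algebra $\wedge Y$ receives a morphism from a minimal one $\wedge Y'$, whose linear part induces an isomorphism $Y'\to H(Y,d_0)$.
\item[(S3)] Let $P$ be a simply connected manifold with finite-dimensional cohomology, and let $\varphi\colon\wedge Z\to\Omega(P)$ be a minimal model. Then $Z$ is of finite type and $Z^1=0$. For a smooth map $f\colon(\B,\partial\B)\to(P,p)$, the morphism $f^*\varphi\colon\wedge Z\to R_0$ is homotopic to a unique morphism that sends $z\in Z^{k+1}$ to $\zeta_f(z)\,d\nu$ and the other generators to $0$. The assignment $f\mapsto\zeta_f$ induces an isomorphism $\pi_{k+1}(P)\otimes\C\to(Z^{k+1})^*$.
\end{enumerate}
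A homotopy is here a morphism to $R_0\otimes\wedge(t,dt)$.

\begin{lemma}\label{hirsch}
Let $\varphi\colon X\to X_1$ be a quasi-isomorphism and $X_1\otimes\wedge W$ a Hirsch extension. Then $\varphi$ extends to a quasi-isomorphism from a Hirsch extension $X\otimes\wedge W$ to $X_1\otimes\wedge W$, and the resulting square of cdgas is a pushout.
\end{lemma}

\begin{proof}
For $w$ in a basis of $W$, choose a cocycle $c_w\in X$ and $y_w\in X_1$ with $\varphi(c_w)=dw+dy_w$. Set $dw=c_w$ in $X\otimes\wedge W$, and $\varphi(w)=w+y_w$. The square is a pushout because the elements $w+y_w$ are free generators over $X_1$. Filtering by the word length in $W$ shows that $\varphi$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{hep}
Let $\wedge Z\subseteq\wedge Y$ be a relative Sullivan algebra, with $Z$ in degrees $\geq2$. Let $\psi\colon\wedge Y\to R$ be a morphism whose restriction to $\wedge Z$ has values in $R_0$ and is homotopic to $\chi\colon\wedge Z\to R_0$. Then $\chi$ extends to a morphism $\psi'\colon\wedge Y\to R$ with $b\psi'=b\psi$.
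\end{lemma}

\begin{proof}
Let $R_I\subseteq R\otimes\wedge(t,dt)$ be the preimage of $(\C\oplus\C u)\otimes1$ under $b\otimes\id$. The homotopy takes values in $R_I$, since $\wedge(t,dt)$ vanishes in degrees $\geq2$. Evaluation at $t=0$ is a surjection $R_I\to R$. Its kernel is the tensor product of $\ker b$ with an acyclic complex. By (S1), the homotopy extends to a morphism $\wedge Y\to R_I$ starting at $\psi$. Its value at $t=1$ is the required $\psi'$.
\end{proof}

\begin{lemma}\label{module}
Let $\wedge Y$ be a minimal Sullivan algebra with finitely many generators. There is a dg $\wedge Y$-module with a finite homogeneous basis $e_1,\ldots,e_r$ and a differential
\[
De_j=\sum_{l<j}a_{lj}e_l ,
\]
such that the $a_{lj}$ have positive degree and their linear parts span $Y$.
\end{lemma}

\begin{proof}
Order the generators $y_1,\ldots,y_m$ so that $dy_i$ involves only earlier ones. Construct as follows cdgas $X_i=\wedge(y_1,\ldots,y_i,\bar y_1,\ldots,\bar y_i)$ with cohomology $\C$, where $|\bar y_i|=|y_i|-1$ and
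\[
d\bar y_i=y_i-b_i ,
\]
with $b_i$ in the ideal $I\subseteq X_{i-1}$ generated by $y_1,\ldots,y_{i-1}$.

Given $X_{i-1}$, the cocycle $dy_i$ has a primitive $b_i\in X_{i-1}$. With this choice, $X_i=X_{i-1}\otimes\wedge(\bar y_i,d\bar y_i)$ has cohomology $\C$. It remains to check that $b_i\in I$. Write $b_i=f+b'$, with $b'\in I$ and $f$ a polynomial of positive degree in the barred generators. By minimality, $dI\subseteq I^2$ and $dy_i\in I^2$, so $df\in I^2$. If $f\neq0$, let $\bar y_j$ be the last generator on which it depends. The coefficient of $y_j$ in $df$ modulo $I^2$ is then $\pm\partial f/\partial\bar y_j\neq0$, a contradiction.

Give each $\bar y_i$ in turn a positive weight, larger than the weights of all barred monomials occurring in $b_i$. Then $d$ strictly lowers the weight. The barred monomials of weight at most the largest weight of a generator are finite in number. Ordered by weight, they form a basis of a dg $\wedge Y$-submodule of $X_m$ of the required form. The coefficient of the monomial $1$ in $d\bar y_i$ has as linear part $y_i$ plus a combination of earlier generators. These linear parts span $Y$.
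\end{proof}

\section{Transitive Lie $n$-algebroids}\label{s:trans}

In this section $\M$ is transitive over a simply connected manifold $S$ with finite-dimensional cohomology. Fix $x\in S$ and $k\geq2$. The strategy is to enlarge $\cC$ to a cdga that has a Sullivan model and is a union of finite rank representations of $\M$.

\subsection{A minimal model}
Simple connectivity is not used in this subsection. The binary bracket with a section of $A_1$ defines connections on the bundles $A_j$ that commute with $\partial$. By transitivity, $\partial$ has hence constant rank, see also \cite{LLS}. Set $A=A_1/\partial A_2$.

\begin{lemma}\label{minimal}
The bundle $A^*\subseteq A_1^*$ generates a sub-cdga $C^\bullet(A)\subseteq\cC$, so $A$ is a transitive Lie algebroid with isotropy $\h_1$. There is a surjective morphism $q$ from $\cC$ to a cdga $\cC'=\Gamma(\wedge V)$ with the following properties.
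\begin{enumerate}
\item $V^1=A^*$, the map $q$ is the identity on $C^\bullet(A)$, and $V^j_x=\h_j^*$ for $j\geq2$.
\item $Q\Gamma(V)\subseteq\Gamma(\wedge^{\geq2}V)$.
\item For every flat $A$-connection on a vector bundle $E$, the induced map $\cC\otimes\Gamma(E)\to\cC'\otimes\Gamma(E)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\Gamma(A^*)$ the element $Q\alpha$ lies in $\Gamma(\wedge^2A_1^*)$. Since $Q^2\alpha=0$, it is killed by the derivation extending $\partial^*$, so it lies in $\Gamma(\wedge^2A^*)$. Further, $Q$ maps functions to $\Gamma(A^*)$. This proves the first claim.

Decompose $\bigoplus_{j\geq1} A_j^*=V\oplus U\oplus\partial^*U$, with $V\oplus\partial^*U=\ker\partial^*$. Local frames of $V$ and $U$, together with the images under $Q$ of the latter, are free generators of $\cC$. Let $\cC'$ be the quotient by the dg ideal generated by $\Gamma(U)$. Then (1) and (2) hold. For (3), filter by the powers of the ideal $\cC^{>0}$. This filtration is finite in each degree. The associated graded map is the projection of the complex $\Gamma(\wedge V\otimes\wedge(U\oplus\partial^*U)\otimes E)$, with the Koszul differential $\partial^*$, onto $\Gamma(\wedge V\otimes E)$. It is a quasi-isomorphism.
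\end{proof}

From now on, classes in $\h_k$ are represented by the cycles $\xi$ for which $\ev_\xi$ factors through $q$.

\subsection{The regular representation}
Call a vector bundle with a flat $A$-connection an \textbf{$A$-module}. Any two points of $S$ are joined by an $A$-path, and parallel transport along it identifies the isotropy Lie algebras at both ends, together with their actions on all $A$-modules. In particular, morphisms of $A$-modules have constant rank. So $A$-modules form a neutral Tannakian category, with fibre functor $E\mapsto E_x$. In characteristic zero, its semisimple objects form the category of representations of a pro-reductive group \cite[Section 2]{DM}. The algebra of regular functions on this group corresponds to a commutative algebra
\[
\cO=\bigoplus_{E\text{ irreducible}}E\otimes E_x^*
\]
in direct sums of $A$-modules. Evaluation at the identity is an algebra morphism $\varepsilon\colon\cO_x\to\C$. As for any affine group,
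\begin{equation}\label{free}
E\otimes\cO\simeq E_x\otimes\cO\qquad\text{for each irreducible }E ,
\end{equation}
as $\cO$-modules with connection. Sections of $\cO$ are understood to have finitely many non-zero components.

Let $\lie n$ be the subbundle of the isotropy of $A$ that acts by zero on all irreducible $A$-modules. It is an ideal of $A$, and it is nilpotent because it acts trivially on its own composition factors. Let $B=A/\lie n$ be the quotient, a complex Lie algebroid.

\begin{lemma}\label{reductive}
\begin{enumerate}
\item The inclusion $C^\bullet(B)\to C^\bullet(B,\cO)$ is a quasi-isomorphism.
\item There is a simply connected principal bundle $P\to S$, with compact connected structure group $K$, such that $C^\bullet(B)$ is a Hirsch extension in degree $1$ of the algebra $\Omega(P)^K$ of invariant forms. The Lie algebra of $K$ is a compact form of the Levi factor of $\h_1$.
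\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be an irreducible $A$-module. The socles of its fibres under the isotropy Lie algebras are preserved by parallel transport, so they form a submodule. Hence the isotropy acts semisimply on $E$. The isotropy of $B$ has therefore a faithful semisimple representation. It is thus reductive, of the form $\lie s\oplus\lie a$ with $\lie s$ semisimple and $\lie a$ central. As $\lie n$ is nilpotent, $\lie s_x$ is the Levi factor of $\h_1$.

(1) The invariants of the isotropy in $E$ also form a submodule. It is a flat bundle on $S$, so it is trivial. If $E$ is not the trivial module, there are hence no invariants, and the fibrewise cohomology $H^\bullet(\lie s\oplus\lie a,E)$ vanishes \cite[Theorem 10]{HS}. Filtering by the powers of the ideal generated by $\Omega^1(S)$ shows that $C^\bullet(B,E)$ is acyclic. The trivial module occurs once in $\cO$, which proves the claim.

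(2) Since all derivations of $\lie s_x$ are inner, the adjoint action identifies $B/\lie a$ with the algebroid of derivations of the bundle $\lie s$. The structure group of $\lie s$ reduces to the compact group of automorphisms of a compact real form, and $B/\lie a$ is the complexified Atiyah algebroid of this reduction. Let $P$ be the universal cover of one of its components. Since $S$ is simply connected, $P$ is a principal bundle for a finite connected cover $K$ of the compact adjoint group, and $C^\bullet(B/\lie a)=\Omega(P)^K$. The isotropy acts trivially on $\lie a$, so $\lie a$ is a trivial module. A parallel frame of $\lie a^*$, lifted to $B^*$, gives the generators of the Hirsch extension.
\end{proof}

The manifold $P$ has finite-dimensional cohomology, and $\Omega(P)^K\subseteq\Omega(P)$ is a quasi-isomorphism. Choose a minimal model $\varphi\colon\wedge Z\to\Omega(P)^K$, and a point $p\in P$ over $x$.

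\subsection{A Sullivan model}
Consider the cdgas
\[
\cA_0=C^\bullet(B,\cO)\subseteq\cA=\cC'\otimes\Gamma(\cO).
\]
They are augmented by evaluation at $x$ followed by $\varepsilon$.

\begin{proposition}\label{model}
There are Sullivan algebras $\wedge Z\subseteq\wedge Z'\subseteq\wedge Y$ of finite type, with $Z'/Z$ in degree $1$, and an extension of $\varphi$ to a quasi-isomorphism $\varphi\colon\wedge Y\to\cA$, such that
\begin{equation}\label{pushouts}
C^\bullet(B)=\Omega(P)^K\otimes_{\wedge Z}\wedge Z',\qquad \cA=\cA_0\otimes_{\wedge Z'}\wedge Y .
\end{equation}
Moreover $d_0Y\subseteq Z$ and $d_0Z=0$.
\end{proposition}

\begin{proof}
For $j\geq2$, the differential of a section of $V^j$ is the sum of a section of $A^*\otimes V^j$ and of a polynomial in generators of degree less than $j$. The first term makes $V^j$ an $A$-module. Choose composition series of the $A$-modules $\lie n^*,V^2,\ldots,V^n$ and split them as vector bundles. Adjoining the composition factors in this order gives a finite chain of cdgas
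\[
C^\bullet(B)=\cC_0\subseteq\cC_1\subseteq\ldots\subseteq\cC_m=\cC',\qquad \cC_i=\cC_{i-1}\otimes\Gamma(\wedge E_i),
\]
where $E_i$ is an irreducible $A$-module placed in one degree. Since $\lie n$ acts trivially on $E_i$,
\begin{equation}\label{chain}
Qe=\nabla e+c(e),\qquad \nabla e\in\Gamma(B^*\otimes E_i),\quad c(e)\in\cC_{i-1},
\end{equation}
for $e\in\Gamma(E_i)$. For the factors of $\lie n^*$ this uses $[\lie n,\lie n_l]\subseteq\lie n_{l+1}$, where $(\lie n_l)$ is the descending composition series of $\lie n$.

By \eqref{free}, the $\Gamma(\cO)$-module $\Gamma(E_i\otimes\cO)$ has a basis of parallel sections. By \eqref{chain}, their differentials lie in $\cC_{i-1}\otimes\Gamma(\cO)$. So $\cA$ is obtained from $\cA_0$ by finitely many Hirsch extensions.

Lemmas \ref{hirsch} and \ref{reductive} give first a quasi-isomorphism $\wedge Z'\to C^\bullet(B)\to\cA_0$. Repeated use of Lemma \ref{hirsch} then gives $\wedge Y$ and \eqref{pushouts}. The quotient
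\[
\wedge Y\otimes_{\wedge Z'}\C\simeq\cA\otimes_{\cA_0}\C\simeq\cC'\otimes_{C^\bullet(B)}\C
\]
is minimal by Lemma \ref{minimal}(2). Thus $d_0Y\subseteq Z'$. The image of $d_0$ lies in degrees $\geq2$, so it is contained in $Z$. Finally, $\wedge Z$ is minimal.
\end{proof}

For $\xi\in\h_k$, the map $\ev_\xi\otimes\varepsilon\colon\cA\to\C\oplus\C u$ is a morphism of cdgas, because $\ev_\xi$ kills the ideal generated by the elements of degree $1$. Define $\eta_\xi\in(Y^k)^*$ by
\[
(\ev_\xi\otimes\varepsilon)(\varphi(y))=\eta_\xi(y)u .
\]
The restriction of $\ev_\xi\otimes\varepsilon$ to $\cA_0$ is the augmentation. By \eqref{pushouts}, the linear map $\xi\mapsto\eta_\xi$ is therefore injective.

\subsection{Construction of discs and of representations}

\begin{lemma}\label{discs}
For each smooth map $f\colon(\B,\partial\B)\to(P,p)$ there is a period $\xi_f$ with $\eta_{\xi_f}=\zeta_f\circ d_0$.
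\end{lemma}

\begin{proof}
Extend $\zeta_f$ by zero to $Y^{k+1}$. Since $k\geq2$, all products of the forms $\nu$ and $d\nu$ vanish. Hence
\[
\psi(y)=\zeta_f(d_0y)\,\nu\quad(y\in Y^k),\qquad \psi(y)=\zeta_f(y)\,d\nu\quad(y\in Y^{k+1}),
\]
and $\psi=0$ on the other generators, defines a morphism of cdgas $\psi\colon\wedge Y\to R$. By (S3), its restriction to $\wedge Z$ is homotopic to $f^*\varphi$. Lemma \ref{hep} gives an extension $\psi'\colon\wedge Y\to R$ of $f^*\varphi$ with $b\psi'=b\psi$. In particular $\psi'(\wedge Z')\subseteq R_0$. By the first pushout in \eqref{pushouts}, $f^*$ and $\psi'$ define a morphism $\gamma\colon C^\bullet(B)\to R_0$. It covers the projection $g\colon\B\to S$ of $f$.

Via $\gamma$, each semisimple $A$-module $E$ pulls back to a flat bundle $g^*E$ on $\B$. On $\partial\B$ this is the constant bundle $E_x$ with the trivial connection. Parallel transport extends the trivialisation to $\B$, compatibly with morphisms and tensor products. Composing the resulting map $\Gamma(\cO)\to C^\infty(\B)\otimes\cO_x$ with $\varepsilon$ extends $\gamma$ to a morphism $\cA_0\to R_0$, whose boundary value is the augmentation.

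By the second pushout in \eqref{pushouts}, this morphism and $\psi'$ define a morphism $\Phi\colon\cA\to R$. The restriction of $b\Phi$ to $\cC'$ is evaluation at $x$ in degree $0$, so it equals $\ev_{\xi_f}$ for some $\xi_f\in\h_k$. The composition of $\Phi$ with $\cC\to\cC'\subseteq\cA$ is a disc, so $\xi_f$ is a period. Finally, $b\Phi=\ev_{\xi_f}\otimes\varepsilon$ and $b\Phi\varphi=b\psi$ give the formula for $\eta_{\xi_f}$.
\end{proof}

\begin{lemma}\label{reps}
If $\eta_\xi$ does not vanish on $\ker d_0\subseteq Y^k$, then $\M$ has a representation with $D_0=0$ on which $\xi$ acts non-trivially.
\end{lemma}

\begin{proof}
The form $\eta_\xi$ vanishes on the image of $d_0$. So it is non-zero on the generators of degree $k$ of the minimal algebra $\wedge Y'$ of (S2). The generators of degree at most $k$ are finite in number and generate a sub-cdga $X\subseteq\wedge Y'$. By Lemma \ref{minimal}(3) and (S1), the composition $X\to\wedge Y\to\cA$ lifts to $\widehat\cA=\cC\otimes\Gamma(\cO)$.

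Apply Lemma \ref{module} to $X$ and extend the scalars to $\widehat\cA$. This gives a dg module $\bigoplus_{j=1}^r\widehat\cA e_j$ with $De_j=\sum_{l<j}a_{lj}e_l$. The entries $a_{lj}\in\widehat\cA$ have positive degree, and $(\ev_\xi\otimes\varepsilon)(a_{lj})\neq0$ for at least one of them.

Choose an $A$-submodule $\cO_1\subseteq\cO$ of finite rank that contains $1$, and such that all $a_{lj}$ lie in $\cC\otimes\Gamma(\cO_1)$. Let $\cO_i$ be the image of $\cO_1^{\otimes i}$ under multiplication, and set
\[
E=\bigoplus_{j=1}^r\cO_{r-j}\,e_j .
\]
This is a graded vector bundle of finite rank. Since $\cO_1\cO_{r-j}\subseteq\cO_{r-l}$ for $l<j$, the subspace $\cC\otimes\Gamma(E)$ is stable under $D$. So $E$ is a representation of $\M$. It has $D_0=0$ because the entries have positive degree. Further,
\[
uT_\xi(e_j)=\sum_{l<j}(\ev_\xi\otimes\id)(a_{lj})\,e_l .
\]
Applying $\varepsilon$ to the coefficients shows that $T_\xi\neq0$.
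\end{proof}

\begin{proposition}\label{transitive}
The assignment $f\mapsto\xi_f$ defines a homomorphism $\per\colon\pi_{k+1}(P)\to\h_k$ whose values are periods. Each $\xi\in\h_k$ outside the span of its image acts non-trivially on a representation with $D_0=0$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{discs}, (S3) and the injectivity of $\eta$. Assume that $\xi$ acts trivially on all representations with $D_0=0$. By Lemma \ref{reps}, $\eta_\xi$ vanishes on $\ker d_0$. As $d_0Y\subseteq Z$, it equals $\zeta\circ d_0$ for some $\zeta\in(Z^{k+1})^*$. By (S3), $\zeta=\sum c_i\zeta_{f_i}$ with $c_i\in\C$. Lemma \ref{discs} and the injectivity of $\eta$ give $\xi=\sum c_i\xi_{f_i}$.
\end{proof}

\section{Ado's theorem}\label{s:ado}

Let now $\M$ be an arbitrary Lie $n$-algebroid. Call a leaf $S$ \textbf{admissible} if it is a closed embedded submanifold, $\pi_1(S)$ is finite, and the universal cover $\widetilde S$ has finite-dimensional cohomology. Compact leaves with finite fundamental group are admissible, and so in particular are fixed points. Write $A_S$ for the transitive Lie algebroid of Lemma \ref{minimal} defined by $\M_S$. Let $P\to\widetilde S$ be the principal $K$-bundle of Lemma \ref{reductive} for the pullback of $\M_S$ to $\widetilde S$.

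\begin{theorem}\label{main}
Let $x$ be a point of an admissible leaf $S$ of a Lie $n$-algebroid $\M$.
\begin{enumerate}
\item For each $k\geq2$, $N_k=\Pi_k$. This space is spanned by the image of a homomorphism $\per\colon\pi_{k+1}(P)\to\h_k$.
\item $N_1$ is the common kernel in $\h_1$ of the ordinary representations of the Lie algebroid $A_S$.
\item There is one representation $E$ of $\M$ with $\ker_k(E)=N_k$ for all $k$.
\end{enumerate}
In particular, $\M$ has a representation that is faithful at $x$ if and only if $A_S$ has a faithful ordinary representation and all periods at $x$ vanish.
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{transitive} over $\widetilde S$. Discs over $\widetilde S$ project to discs in $\M$, so the image of $\per$ lies in $\Pi_k$. Take $\xi$ outside the span of this image. It acts non-trivially on a representation over $\widetilde S$ with $D_0=0$. The direct image along the finite covering $\widetilde S\to S$ is a representation of $\M_S$ with the same two properties. By Proposition \ref{extension}, $\xi$ acts non-trivially on a representation of $\M$. Together with Proposition \ref{easy}, this gives
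\[
N_k\subseteq\operatorname{span}(\operatorname{im}\per)\subseteq\Pi_k\subseteq N_k .
\]

(2) Let $E$ be a representation of $\M$. Over $S$, the $A_1$-connection $D_1$ commutes with $D_0$, so $D_0$ has constant rank. By $D^2=0$, the connection induced on the cohomology bundle is a flat $A_S$-connection. Its isotropy action is $\xi\mapsto T_\xi$. So $N_1$ contains the common kernel of the $A_S$-modules. Conversely, an $A_S$-module is a representation of $\M_S$ with $D_0=0$, and Proposition \ref{extension} gives the other inclusion.

(3) The isotropy is finite-dimensional, so finitely many representations suffice to cut out all $N_k$. Take their direct sum. The same argument for $A_S$-modules gives the last claim.
\end{proof}

The homotopy sequence of $P$ bounds the size of the kernel:
\begin{equation}\label{bound}
\dim N_k\leq\operatorname{rank}\pi_{k+1}(S)+\operatorname{rank}\pi_{k+1}(K)\qquad(k\geq2).
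\end{equation}
Recall that $\pi_\bullet(K)\otimes\mathbb Q$ has a basis in the degrees $2m_i+1$, where $m_1,\ldots,m_l$ are the exponents of $K$ and $l$ is its rank.

\begin{corollary}\label{algebras}
A Lie $n$-algebra has a faithful finite-dimensional representation if and only if its periods vanish. Let $m_1,\ldots,m_l$ be the exponents of the Levi factor of $\h_1$. Then
\[
\dim N_k\leq\#\{i\mid k=2m_i\}\qquad\text{for all }k\geq1 .
\]
In particular $\sum_k\dim N_k\leq l$, and a faithful representation exists if $\h_1$ is solvable.
\end{corollary}

\begin{proof}
Here $S$ is a point. The classical theorem of Ado gives $N_1=0$. The rest is Theorem \ref{main} and \eqref{bound}.
\end{proof}

\begin{corollary}
Each point $x$ of a Lie $n$-algebroid has a neighbourhood over which the representation kernels at $x$ satisfy the bounds of Corollary \ref{algebras}. In particular, any Lie algebroid has near $x$ a representation up to homotopy that is faithful at $x$.
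\end{corollary}

\begin{proof}
By the local product structure of singular foliations, $x$ has a neighbourhood in which its leaf $S$ is a closed embedded copy of a Euclidean space. This leaf is admissible. The transitive Lie algebroid $A_S$ is trivial because $S$ is contractible \cite{Ma}, so it has a faithful representation by Ado's theorem. Conclude with Theorem \ref{main} and \eqref{bound}.
\end{proof}

\begin{example}\label{forms}
Let $S$ be compact with finite fundamental group, and let $H$ be a closed $(k+1)$-form, $k\geq 2$. Set $\cC=\Omega(S)\otimes\wedge(w)$, with $|w|=k$ and $Qw=H$. By Stokes' theorem, the periods are the integrals of $H$ over $(k+1)$-spheres. So a faithful representation exists if and only if $H$ vanishes on $\pi_{k+1}(S)$. The form $H$ need not be exact. If $H=\alpha\wedge\beta$ with closed forms of positive degree, then
\[
De_0=0,\qquad De_1=\beta e_0,\qquad De_2=\alpha e_1-(-1)^{|\alpha|}we_0
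\]
is a faithful representation of rank $3$.
\end{example}

\begin{example}
The string Lie $2$-algebra of a compact simple Lie algebra $\lie k$ has $\cC=C^\bullet(\lie k)\otimes\wedge(w)$, where $Qw$ is the Cartan $3$-cocycle. The integral of this cocycle over a generator of $\pi_3(K)$ is a non-zero period, so $N_2=\h_2$. As discs are complex, the same holds for all real forms. For instance it holds for $\lie{sl}_2(\R)$, although $\pi_3(\mathrm{SL}_2(\R))=0$.
\end{example}

\section{Strict Lie $n$-algebras and Levi decompositions}\label{s:strict}

This section works over $\R$. A Lie $n$-algebra is \textbf{strict} if $Q$ has only linear and quadratic terms. It is then a finite-dimensional differential graded Lie algebra, with $A_k$ in homological degree $k-1$. It is \textbf{minimal} if $\partial=0$. An \textbf{equivalence} is a morphism inducing isomorphisms on the isotropy. Equivalences are invertible up to homotopy, and every Lie $n$-algebra is equivalent to a minimal one by homotopy transfer \cite[Chapter 10]{LV}.

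\begin{definition}
A \textbf{Levi decomposition} of a Lie $n$-algebra is an equivalence with a semidirect product $\lie s\ltimes\lie r$. Here $\lie s$ is a semisimple Lie algebra acting by linear derivations on a Lie $n$-algebra $\lie r$, and $\h_1(\lie r)$ is solvable.
\end{definition}

\begin{theorem}\label{strict}
A Lie $n$-algebra is equivalent to a strict one if and only if it has a Levi decomposition. In particular, every Lie $n$-algebra with solvable $\h_1$ is equivalent to a finite-dimensional differential graded Lie algebra.
\end{theorem}

\begin{proof}
First consider a strict Lie $n$-algebra. A Levi subalgebra of $A_1$ maps onto a Levi subalgebra of $\h_1$, so it has an ideal $\lie s$ that maps isomorphically onto the latter. Let $\lie r$ be the sum of $A_2,\ldots,A_n$ and of the preimage in $A_1$ of the radical of $\h_1$. This is a dg ideal complementary to $\lie s$, which gives a Levi decomposition.

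\medskip
Conversely, consider $\lie s\ltimes\lie r$. Homotopy transfer can be done $\lie s$-equivariantly, so $\lie r$ may be assumed minimal. Let $(\cC,Q)$ be its algebra of functions and set $\lie g=\h_1(\lie r)$. The ideal $\lie n=[\lie s\ltimes\lie g,\lie g]$ acts by zero on all irreducible finite-dimensional modules of $\lie s\ltimes\lie g$ \cite[\S5.3]{Bo}. The quotient $\lie a=\lie g/\lie n$ is abelian and $\lie s$ acts trivially on it. Let $(a_\mu)$ be a basis of $\lie a$, with dual basis $(\theta^\mu)$.

As in the proof of Proposition \ref{model}, $\cC$ is built from $\cC_0=\wedge\lie a^*$ by steps $\cC_i=\cC_{i-1}\otimes\wedge E_i$. Now $E_i$ is an irreducible module over $\lie s\oplus\lie a$, all splittings are $\lie s$-invariant, and
\[
Qe=\sum_\mu\theta^\mu\,(a_\mu e)+c(e),\qquad c\in\mathcal H_i:=\Hom_{\lie s}(E_i,\cC_{i-1}).
\]
Extend the action of $\lie a$ on the $E_i$ to an action on $\cC$ by derivations that kill $\lie a^*$, and set $d=Q-\sum\theta^\mu a_\mu$. Then $dE_i\subseteq\cC_{i-1}$.

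\emph{The generators can be chosen so that $\lie a$ commutes with $Q$.} Assume that this holds on $\cC_{i-1}$. Then $d^2=0$ on $\cC_{i-1}$, and $\mathcal H_i$ is a complex with the differential $\delta=d+\sum\theta^\mu a_\mu$, where $\lie a$ acts on maps by commutators. The equation $Q^2e=0$ reads $\delta c=0$. The action of $\lie a$ on $\mathcal H_i$ is semisimple and commutes with $\delta$.

On the complexified weight space of a weight $\lambda\neq0$, the differential is $d+\lambda\wedge$. Choose $a$ with $\lambda(a)=1$, and let $\iota_a$ be the contraction with $a$. Then $[\delta,\iota_a]=1+[d,\iota_a]$. The derivation $[d,\iota_a]$ kills $\lie a^*$ and maps each $E_l$ to $\cC_{l-1}$, so it is nilpotent in each degree. The weight space is hence acyclic. It follows that $c=c_0+\delta y$, with $c_0$ invariant under $\lie a$ and $y\in\mathcal H_i$. Replacing the generators $e$ by $e-y(e)$ replaces $c$ by $c_0$, which completes the induction.

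Now $d^2=0$ on $\cC$. So $(\cC,d)$ defines a Lie $n$-algebra $\lie r_0$, on which $\lie s\oplus\lie a$ acts by linear derivations. The inclusion $\lie a^*\subseteq\cC$ defines an invariant morphism $\pi\colon\lie r_0\to\lie a$. The formula $Q=d+\sum\theta^\mu a_\mu$ says that
\begin{equation}\label{graph}
\lie s\ltimes\lie r\simeq\{(s,\pi(y),y)\}\subseteq(\lie s\oplus\lie a)\ltimes\lie r_0 .
\end{equation}

\emph{The Lie $n$-algebra $\lie r_0$ has an equivariant strict model.} Give $\lie a^*$ the weight $1$. Give each $E_i$ in turn a positive weight, at least as large as the weight of every monomial in $dE_i$. Let $F^p\lie r_0$ be spanned by the duals of the generators of weight at least $p$. The brackets of $\lie r_0$ respect this finite filtration.

Let $\mathcal L$ be the Quillen construction of $\lie r_0$, i.e.~the free graded Lie algebra on the desuspended reduced Chevalley--Eilenberg coalgebra, with its cobar differential. For any $L_\infty$-algebra, the canonical $L_\infty$-morphism to its Quillen construction is a quasi-isomorphism \cite[Section 11.4]{LV}. Filter $\mathcal L$ by total weight. The associated graded of $\lie r_0\to\mathcal L$ is the canonical morphism for $\operatorname{gr}\lie r_0$, so it is a quasi-isomorphism in each weight. If $F^p\lie r_0=0$, then $\lie r_0\to\mathcal L/F^p\mathcal L$ is therefore a quasi-isomorphism. The target is finite-dimensional because all weights are positive. Divide it further by the acyclic ideal spanned by the elements of homological degree at least $n$ and their boundaries. The result is a strict Lie $n$-algebra $\lie l$ with an $(\lie s\oplus\lie a)$-equivariant equivalence $\lie r_0\to\lie l$.

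The morphism $\pi$ factors through $\h_1(\lie r_0)=\h_1(\lie l)$, so it is also defined on $\lie l$. The equivalence extends by the identity to the semidirect products with $\lie s\oplus\lie a$. It restricts to an equivalence from \eqref{graph} to the subalgebra $\{(s,\pi(y),y)\}$ of $(\lie s\oplus\lie a)\ltimes\lie l$, which is strict.
\end{proof}

\begin{corollary}
A Lie $n$-algebra with a Levi decomposition has a faithful finite-dimensional representation. The converse is false.
\end{corollary}

\begin{proof}
Consider a disc in $\lie s\ltimes\lie r$ with boundary $\ev_\xi$. Its $\lie s$-component is a flat connection on $\B$ that restricts to zero on $\partial\B$. It is hence trivialised by a map to the simply connected group of $\lie s\otimes\C$ that equals $1$ on $\partial\B$. This group acts linearly on $\lie r\otimes\C$, and the gauge transformation turns the disc into a disc in $\lie r$ with the same boundary. By Corollary \ref{algebras} for $\lie r$, the class of $\xi$ vanishes. So $\lie s\ltimes\lie r$ has a faithful representation, which pulls back to one along any equivalence.

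For the converse, let $\alpha$ and $\beta$ be cocycles representing the generators of $H^\bullet(\lie{su}(3))$, of degrees $3$ and $5$. Consider the minimal Lie $7$-algebra $C^\bullet(\lie{su}(3))\otimes\wedge(w)$ with $Qw=\alpha\beta$. The formulas of Example \ref{forms}, together with the adjoint representation of $\lie{su}(3)$, give a faithful representation. A Levi decomposition would make it equivalent to the product of $\lie{su}(3)$ with a line in degree $7$. That product has non-zero cohomology in degree $7$, while the given algebra has none.
\end{proof}

\appendix
\section{Extending a representation from a closed leaf}\label{s:ext}

\begin{proposition}\label{extension}
Let $S$ be a closed embedded leaf of $\M$ and $x\in S$. Let $E$ be a representation of $\M_S$ with $D_0=0$. Then $\M$ has a representation $F$ with $\ker_k(F)\subseteq\ker_k(E)$ for all $k$.
\end{proposition}

\begin{proof}
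Let $c$ be the codimension of $S$. Cover $M$ by a tubular neighbourhood of $S$ and by $M\setminus S$. On both open sets, the sheaf of sections of a component $E^i$ has a resolution of length at most $c$ by vector bundles: a Koszul complex on the first, and zero on the second. By a partition of unity, a sheaf of $C^\infty$-modules with this property is a quotient of a trivial vector bundle on $M$. By Schanuel's lemma, the kernel has the same property with $c-1$ in place of $c$. After $c$ steps the kernel is a vector bundle. Summing over $i$ gives a bounded complex $F$ of vector bundles on $M$ and a quasi-isomorphism $p_0\colon\Gamma(F)\to\Gamma(E)$ of $C^\infty(M)$-modules, which induces a surjection $H(F_x)\to E_x$.

Let $G=\Gamma(F)[1]\oplus\Gamma(E)$ be the cone of $p_0$, an acyclic complex with differential $\mathbb D_0$. The submodule $\cC\otimes\Gamma(E)\subseteq\cC\otimes G$ carries the differential $D$. A connection on $F$ extends $D$ to an operator $\mathbb D$ of degree $1$ on $\cC\otimes G$ that satisfies the Leibniz rule and has lowest component $\mathbb D_0$.

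The square $\mathbb D^2$ is $\cC$-linear and vanishes on $\cC\otimes\Gamma(E)$. Suppose that its lowest component raises the degree in $\cC$ by $j\geq1$. By $[\mathbb D,\mathbb D^2]=0$, this component is a cocycle in
\[
\Hom_{C^\infty(M)}\bigl(\Gamma(F)[1],\ \cC^j\otimes G\bigr).
\]
This complex is acyclic, since $\cC^j$ is projective and $\Gamma(F)$ is a bounded complex of projective modules. Subtracting a primitive of the cocycle from $\mathbb D$ increases $j$. As $G$ is bounded, $\mathbb D^2=0$ after finitely many steps.

The diagonal part of $\mathbb D$ now makes $F$ a representation of $\M$. The off-diagonal part is a morphism of dg modules $\cC\otimes\Gamma(F)\to\cC\otimes\Gamma(E)$ extending $p_0$. Base change along $\ev_\xi$ shows that the surjection $H(F_x)\to E_x$ intertwines the operators $T_\xi$. So if $\xi$ acts trivially on $H(F_x)$, it acts trivially on $E_x$.
\end{proof}

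\end{document}
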